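# A short existence proof for compressible Navier–Stokes with viscosities depending on a mollified density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frid, Marroquin and Nariyoshi proved that the isentropic compressible Navier–Stokes equations have global renormalized weak solutions when $\gamma>N/2$ and both viscosities depend on a mollification of the density. We give a short, self-contained proof. The approximation is a Galerkin scheme whose basis depends on the density and contains the test functions that the compactness argument needs. It uses neither artificial diffusion nor artificial pressure, and there is only one weak limit to take. Strong convergence of the density follows from one identity for the variance of a truncation of $\sqrt\rho$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open, let $T>0$, and put $Q=(0,T)\times\Omega$. Functions on $\Omega$ are extended by zero to $\mathbb R^N$. We study

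$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\rho,u),\tag{1.1}$$

with $u=0$ on $\partial\Omega$. Here $p(\xi)=A\xi^\gamma$ with $A>0$, and

$$\mathbb S(\rho,u)=2\mu(\eta*\rho)\,\mathbb Du+\lambda(\eta*\rho)(\operatorname{div}u)\,\mathbb I,\qquad \mathbb Du=\tfrac12(\nabla u+\nabla u^\top).$$

We assume that $\eta\in L^{\gamma/(\gamma-1)}(\mathbb R^N)$ and that $\mu,\lambda$ are continuous on $\mathbb R$, with

$$\mu\ge\mu_0>0,\qquad \lambda+\tfrac2N\mu\ge0.\tag{1.2}$$

If $\eta\ge0$, only their values on $[0,\infty)$ matter. For $B\in C^1(0,\infty)$ put $\widehat B(\xi)=B(\xi)-\xi B'(\xi)$. The symbol $C_w$ denotes weak continuity in time.

**Theorem 1.** *Let $\gamma>N/2$. Let $0\le\rho_0\in L^\gamma(\Omega)$, let $m_0=0$ on $\{\rho_0=0\}$, and let $|m_0|^2/\rho_0\in L^1(\Omega)$. Then there exist*

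$$0\le\rho\in C_w([0,T];L^\gamma),\qquad u\in L^2(0,T;H^1_0),\qquad\text{with }\ \rho u\in C_w([0,T];L^{2\gamma/(\gamma+1)}),$$

*such that $\rho(0)=\rho_0$, $(\rho u)(0)=m_0$, and the following hold.*

*(a) The system (1.1) holds in $\mathcal D'(Q)$.*

*(b) If $B\in C[0,\infty)\cap C^1(0,\infty)$, $\widehat B$ is bounded and continuous on $[0,\infty)$, and $B(0)=\widehat B(0)=0$, then*

$$\partial_tB(\rho)+\operatorname{div}(B(\rho)u)=\widehat B(\rho)\operatorname{div}u\quad\text{in }\mathcal D'((0,T)\times\mathbb R^N).\tag{1.3}$$

*(c) For almost every $t$,*

$$\int_\Omega\Big(\frac{\rho|u|^2}2+\frac{p(\rho)}{\gamma-1}\Big)(t)+\int_0^t\!\!\int_\Omega\mathbb S(\rho,u):\nabla u\ \le\ E_0:=\int_\Omega\Big(\frac{|m_0|^2}{2\rho_0}+\frac{p(\rho_0)}{\gamma-1}\Big).$$

For smooth $\Omega,\mu,\lambda$ and $\eta\in C_c^\infty$, this is Theorem 1.1 of Frid, Marroquin and Nariyoshi [8].

Statement (c) corrects two slips in the energy inequality printed in the 2020 version of [8]. The initial kinetic energy appears once as $|m_0|^2/2$, although Section 5 there has the correct expression. The dissipation is written as $\mu|\nabla u|^2+(\lambda+\mu)(\operatorname{div}u)^2$, which has the same integral as $\mathbb S:\nabla u$ when $\mu$ is constant. The Appendix shows that for variable $\mu$ the theorem would be false with that expression.

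### 1.2. Earlier results and proofs

For constant viscosities, existence is due to Lions [12], who needed $\gamma\ge9/5$ when $N=3$. The range $\gamma>N/2$ is due to Feireisl, Novotný and Petzeltová [7] and Feireisl [4, 5]. Feireisl [6] treated temperature-dependent viscosities by a commutator estimate.

The only earlier proof of Theorem 1 that I know is that of [8], which follows [5, 7] and refers to them for several steps. It adds $\varepsilon\Delta\rho$ to the continuity equation and $\delta\rho^\beta$ to the pressure. It then passes to the limit in a Galerkin dimension, in $\varepsilon$, and in $\delta$.

Other routes are known for constant coefficients. Karper's numerical scheme [11] has one parameter but needs $\gamma>3$. Chaudhuri, Mucha and Zatorska [2] avoid artificial diffusion by using the compactness method of Bresch and Jabin [1]. They use five parameters and need $\gamma\ge9/5$ on $\mathbb T^3$.

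Recent preprints lower the exponent for constant viscosities: to $\gamma=1$ in two dimensions [16], to $\gamma>4/3$ on $\mathbb T^3$ [9], and to $\gamma>9/8$ on $\mathbb R^3$ [13]. The proofs in [13, 16] still start from solutions with artificial pressure. They also renormalize the limit density before proving strong convergence.

### 1.3. What is new

The contribution is the proof. To my knowledge, its two main devices are new.

1. **A Galerkin basis that depends on the density (Section 3).** Compactness of the density comes from testing the momentum equation with $\varphi\nabla\Delta^{-1}b(\rho)$. An ordinary Galerkin solution cannot be tested with these fields, so the usual proof inserts further layers of approximation. We put these fields into the basis. The continuity equation and the pressure law then stay exact.

2. **A variance identity (Section 5).** We compute the variance of a bounded truncation of $\sqrt{\rho_n}$. One term has a sign, and the other is small by Hölder's inequality. This replaces both the preliminary renormalization of the limit density and the $\rho\log\rho$ argument.

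In addition, we handle the variable shear viscosity by an elementary divergence identity, and the inertial term by a weakly singular kernel.

| | Proof in [8], with [5, 7] | This proof |
|---|---|---|
| Weak limit passages | three | one |
| Pressure estimates | two | one |
| Effective flux arguments | two | one |
| Renormalization of the limit | needed for strong convergence | follows from it |
| Parabolic regularity, Bogovskii operator, div–curl lemma, Coifman–Meyer estimate | all used | none used |

The approximate solutions are built by Euler polygons, in place of the usual fixed point argument. Apart from textbook real and functional analysis, the only result we quote is the Calderón–Zygmund inequality.

Several ingredients are borrowed, and are proved below. The effective flux identity and its test functions are due to Lions [12]. So is the use of concave powers of the density; see also [10]. The oscillation bound (5.2) is Feireisl's [4], in a symmetrized form also used in [13]. Lemma 3 is due to DiPerna and Lions [3]. The decaying Hölder exponent in Section 3 is a classical device for the planar Euler equations [14, Ch. 8].

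## 2. Preliminaries

We write $\|\cdot\|_\beta$ for the norm of $L^\beta(\Omega)$ and $\beta'$ for the conjugate exponent. Integrals without a domain are over $\Omega$, and repeated spatial indices are summed. A sequence converges *boundedly* if it is uniformly bounded and converges almost everywhere.

Put $q=2\gamma'$, so that $q'=2\gamma/(\gamma+1)$. The hypothesis $\gamma>N/2$ says that $\frac1q>\frac12-\frac1N$. Fix $r>N$ so large that

$$\frac1s:=\frac1q-\frac1r>\frac12-\frac1N .$$

Then $H_0^1(\Omega)$ embeds compactly in $L^s(\Omega)$, and $s'<q'<\gamma$.

By (1.2), we have $2\mu+\lambda\ge\mu_0$ and $\mathbb S(\rho,u):\nabla u\ge2\mu_0|\mathbb Du-\frac1N(\operatorname{div}u)\mathbb I|^2$. For $u\in H_0^1$, integration by parts therefore gives

$$\int\mathbb S(\rho,u):\nabla u\ \ge\ \mu_0\|\nabla u\|_2^2+\mu_0\big(1-\tfrac2N\big)\|\operatorname{div}u\|_2^2\ \ge\ \mu_0\|\nabla u\|_2^2.\tag{2.1}$$

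### The operator $\nabla\Delta^{-1}$

Let $\Gamma$ be the fundamental solution of the Laplacian, so that $|\nabla\Gamma(x)|\le C|x|^{1-N}$ and $|\nabla^2\Gamma(x)|\le C|x|^{-N}$. For $f$ on $\Omega$ put $Kf=\nabla\Gamma*f$. This field is smooth in $\Omega$ if $f$ is bounded and smooth in $\Omega$. The Calderón–Zygmund theorem [15, Chs. II–III] gives, for $1<\beta<\infty$,

$$\nabla Kf=\mathrm{p.v.}\,\nabla^2\Gamma*f+\tfrac1Nf\,\mathbb I,\qquad\operatorname{div}Kf=f,\qquad\|Kf\|_{W^{1,\beta}(\Omega)}\le C_\beta\|f\|_\beta.\tag{2.2}$$

For a vector field $v$ define $\mathcal C(v,f)=v_l\,\partial_lKf-\partial_lK(v_lf)$. Then

$$\|Kf\|_\infty\le C\|f\|_r,\qquad\|K(fd)\|_q\le C\|f\|_r\|d\|_2,\qquad\|\mathcal C(v,f)\|_q\le C\|f\|_r\|v\|_s.\tag{2.3}$$

The first bound is Hölder's inequality, since $r>N$. The second is Young's convolution inequality, since $0<\frac12+\frac1r-\frac1q<\frac1N$. The third follows from (2.2).

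For distinct $x,y\in\Omega$ let $\delta(x,y)=|x-y|/(3\operatorname{diam}\Omega)$. Splitting the convolution integral at distance $2|x-y|$ from $x$ gives

$$|Kf(x)-Kf(y)|\le C\|f\|_\infty\,|x-y|\log\frac1{\delta(x,y)}.\tag{2.4}$$

If $v\in C_c^\infty(\Omega)$, then (2.2) gives

$$\mathcal C(v,f)(x)=\int\nabla^2\Gamma(x-y)\,(v(x)-v(y))\,f(y)\,dy.$$

This kernel, like that of $K$, is $O(|x-y|^{1-N})$ and so is integrable in $y$. Hence, for such $v$,

$$f_n\overset{*}{\rightharpoonup}f\text{ in }L^\infty(\Omega)\quad\Longrightarrow\quad Kf_n\to Kf\ \text{ and }\ \mathcal C(v,f_n)\to\mathcal C(v,f)\ \text{ boundedly}.\tag{2.5}$$

Finally, suppose that $f\in L^\infty(Q)$, $u\in L^2(0,T;H^1_0)$ and $h\in L^2(Q)$ satisfy

$$\partial_tf+\operatorname{div}(fu)=h\quad\text{in }\mathcal D'((0,T)\times\mathbb R^N).\tag{2.6}$$

Convolving with $\nabla\Gamma$ gives $\partial_tKf=Kh-\partial_lK(u_lf)\in L^2(0,T;L^q)$. Equivalently,

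$$(\partial_t+u\cdot\nabla)Kf=Kh+\mathcal C(u,f).\tag{2.7}$$

### Two standard lemmas

**Lemma 2.** *Let $Y_n$ be bounded in $L^\infty(0,T;L^{s'})$, with $Y_n(t)\rightharpoonup Y(t)$ for every $t$. Let $v_n\rightharpoonup v$ in $L^2(0,T;H_0^1)$. Then $\int_QY_nv_n\to\int_QYv$, and $Y_nv_n\to Yv$ in $\mathcal D'((0,T)\times\mathbb R^N)$.*

*Proof.* The embedding $L^{s'}\subset H^{-1}$ is compact, so $Y_n\to Y$ in $L^2(0,T;H^{-1})$ by dominated convergence. This gives the first claim. For the second, multiply $v_n$ by a test function. ∎

**Lemma 3.** *In the situation of (2.6), suppose that $f\in C_w([0,T];L^2)$. Then for every $t$,*

$$\int f(t)^2=\int f(0)^2+\int_0^t\!\!\int(2fh-f^2\operatorname{div}u).$$

*Proof.* Let $f_\varepsilon=\chi_\varepsilon*f$, where $\chi_\varepsilon$ is a standard mollifier in $x$. Then $\partial_tf_\varepsilon+\operatorname{div}(f_\varepsilon u)=h_\varepsilon+R_\varepsilon$, where

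$$R_\varepsilon(x)=f_\varepsilon\operatorname{div}u+\int f(y)\,(u(x)-u(y))\cdot\nabla\chi_\varepsilon(x-y)\,dy .$$

At fixed time, $\|R_\varepsilon\|_{L^1(\mathbb R^N)}\le C\|f\|_2\|\nabla u\|_2$. Also $R_\varepsilon\to0$ in $L^1$ when $f\in C_c^\infty$. By density and dominated convergence, $R_\varepsilon\to0$ in $L^1((0,T)\times\mathbb R^N)$. Multiply the equation by the uniformly bounded function $2f_\varepsilon$, integrate over $(0,t)\times\mathbb R^N$, and let $\varepsilon\to0$. ∎

## 3. The approximate solutions

**Truncations.** For $k\in\mathbb N$ and $\xi\ge0$ let

$$\theta_k(\xi)=\frac{\xi}{k+\xi},\qquad g_k=\sqrt{k\theta_k},\qquad\mathcal B=\{g_k,\ g_k^2:\ k\in\mathbb N\}.$$

Thus $g_k$ is a bounded approximation of $\sqrt\xi$. Since $\xi\theta_k'=\theta_k(1-\theta_k)$,

$$\widehat{g_k^2}=\theta_k\,g_k^2,\qquad\widehat{g_k}=\tfrac12(1+\theta_k)\,g_k.\tag{3.1}$$

Each $b\in\mathcal B$ is bounded, continuous and increasing, is smooth on $(0,\infty)$, and satisfies $0\le\widehat b\le b$. In particular $\xi b'(\xi)$ is bounded, so $b$ is a Lipschitz function of $\log\xi$.

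**The basis.** Fix a countable set $\Phi\subset C_c^\infty(\Omega)$ with two properties:

- Every element of $C_c^\infty(\Omega)$ is a $C^1$ limit of elements of $\Phi$ supported in a common compact subset of $\Omega$.
- For every compact subset of $\Omega$, some nonnegative $\varphi\in\Phi$ equals $1$ on it.

For positive $\rho\in C(\overline\Omega)$, list the vector fields

$$\varphi\,e_i\quad\text{and}\quad\varphi\,Kb(\rho)\qquad(\varphi\in\Phi,\ \ 1\le i\le N,\ \ b\in\mathcal B)$$

as $w_1[\rho],w_2[\rho],\dots$, in an order independent of $\rho$. They need not be linearly independent. The term $c_j/n$ in (3.2) below compensates for this.

**The data.** Choose positive $\rho_{0,n}$, restrictions to $\overline\Omega$ of smooth functions on $\mathbb R^N$, with $\rho_{0,n}\to\rho_0$ in $L^\gamma$. Let $v_0=m_0/\sqrt{\rho_0}\in L^2$, with $v_0=0$ where $\rho_0=0$. Then

$$m_{0,n}:=\sqrt{\rho_{0,n}}\,v_0\to m_0\ \text{ in }L^{q'},\qquad E_{0,n}:=\tfrac12\|v_0\|_2^2+\int\frac{p(\rho_{0,n})}{\gamma-1}\to E_0 .$$

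**Proposition 4.** *For each $n\ge1$ there are a positive $\rho\in C([0,T]\times\overline\Omega)$ with $\rho(0)=\rho_{0,n}$, and $c\in C^1([0,T];\mathbb R^n)$, with the following properties. Put $w_j=w_j[\rho(t)]$ and $u=\sum_{j\le n}c_jw_j$. Then (1.3) holds for every $B\in C^1(0,\infty)$, with $B(\rho)$ extended by zero. For $j\le n$,*

$$\frac d{dt}\Big(\frac{c_j}n+\int\rho u\cdot w_j\Big)=\int\rho u\cdot(\partial_t+u\cdot\nabla)w_j+\big(p(\rho)\mathbb I-\mathbb S(\rho,u)\big):\nabla w_j,\tag{3.2}$$

*and the bracket on the left equals $\int m_{0,n}\cdot w_j$ at $t=0$. For every $t$,*

$$\frac{|c(t)|^2}{2n}+\int\Big(\frac{\rho|u|^2}2+\frac{p(\rho)}{\gamma-1}\Big)(t)+\int_0^t\!\!\int\mathbb S(\rho,u):\nabla u\ \le\ E_{0,n}.\tag{3.3}$$

*Proof.* Constants in this proof may depend on $n$.

*Step 1: a closed system.* A *state* is a pair $(\rho,a)$ with $0<\rho\in C(\overline\Omega)$ and $a\in\mathbb R^n$. The component $a_j$ will be the bracket in (3.2). Let $\pi$ be the nearest point projection onto the closed ball of radius $1+\sqrt{2nE_{0,n}}$ about $0$ in $\mathbb R^n$. To a state we associate

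$$M_{ij}=\frac{\delta_{ij}}n+\int\rho\,w_i\cdot w_j,\qquad c=M^{-1}a,\qquad u=\sum_{j\le n}\pi(c)_j\,w_j ,$$

where $w_j=w_j[\rho]$. The symmetric matrix $M$ is invertible because $M\ge\frac1n\mathbb I$. Guided by (2.7), define

$$\dot w_j=\begin{cases}(u\cdot\nabla\varphi)\,e_i&\text{if }w_j=\varphi e_i,\\[2pt](u\cdot\nabla\varphi)\,Kb(\rho)+\varphi K\big(\widehat b(\rho)\operatorname{div}u\big)+\varphi\,\mathcal C(u,b(\rho))&\text{if }w_j=\varphi Kb(\rho),\end{cases}$$

and

$$F_j=\int\rho u\cdot\dot w_j+\big(p(\rho)\mathbb I-\mathbb S(\rho,u)\big):\nabla w_j .$$

Give states the topology of uniform convergence. By (2.2), the quantities $w_j,u\in W^{1,\beta}$, $\dot w_j\in L^\beta$ (for any $\beta<\infty$) and $F\in\mathbb R^n$ depend continuously on the state. They stay bounded when $\|\rho\|_\infty$ does. We shall solve

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\frac{da}{dt}=F,\qquad\rho(0)=\rho_{0,n},\qquad a_j(0)=\int m_{0,n}\cdot w_j[\rho_{0,n}].\tag{3.4}$$

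The field $u$ is supported in a fixed compact subset of $\Omega$. We have $\operatorname{div}(\varphi Kb(\rho))=\varphi\,b(\rho)+\nabla\varphi\cdot Kb(\rho)$, and both $b$ and $\pi$ are bounded. So (2.4) gives a constant $L$, independent of the state, such that

$$\begin{gathered}|u|+|\operatorname{div}u|\le L,\qquad|u(x)-u(y)|\le L|x-y|\log\frac1{\delta(x,y)},\\ |\operatorname{div}u(x)-\operatorname{div}u(y)|\le L\big(|\log\rho(x)-\log\rho(y)|+\delta(x,y)^{1/2}\big).\end{gathered}\tag{3.5}$$

*Step 2: Euler polygons.* Divide $[0,T]$ into intervals of length $\tau$. On each interval, freeze $u$ and $F$ at their values for the state at the left endpoint, and solve (3.4) by characteristics. By induction, the frozen velocity $u^\tau$ belongs to $C_c^\infty(\Omega)$. The density $\rho^\tau$ is positive, smooth in $x$, and equal to $\rho_{0,n}$ near $\partial\Omega$. The chain rule gives (1.3) for $(\rho^\tau,u^\tau)$ and every $B\in C^1(0,\infty)$.

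Along a trajectory, $\ell=\log\rho^\tau$ has derivative $-\operatorname{div}u^\tau$. Hence $\ell$ is bounded uniformly in $\tau$, and therefore so is $da^\tau/dt$.

To prove that $\ell$ is equicontinuous, put $\alpha(t)=\frac12e^{-Lt}$ and

$$Z(t)=\sup_{t'\le t}\ \sup_{x\ne y}\frac{|\ell(t',x)-\ell(t',y)|}{\delta(x,y)^{\alpha(t')}}<\infty .$$

Take two distinct trajectories $x(t),y(t)$ and write $\delta(t)=\delta(x(t),y(t))$. By (3.5), $\frac d{dt}\log\frac1\delta\le L\log\frac1\delta$. So $\delta(t)^{\alpha(t)}$ is nondecreasing. Since $\alpha$ decreases and $\delta<1$, the last inequality in (3.5) gives

$$\begin{aligned}|\ell(t,x(t))-\ell(t,y(t))|&\le Z(0)\,\delta(0)^{\alpha(0)}+L\int_0^t(Z(t')+1)\,\delta(t')^{\alpha(t')}\,dt'\\&\le\delta(t)^{\alpha(t)}\Big(Z(0)+L\int_0^t(Z+1)\Big).\end{aligned}$$

The flow maps $\Omega$ onto itself, so $Z(t)\le Z(0)+L\int_0^t(Z+1)$. Gronwall's lemma bounds $Z(T)$ uniformly in $\tau$. Thus $\ell$ is uniformly Hölder continuous in $x$. Following a trajectory and using $|u^\tau|+|\operatorname{div}u^\tau|\le L$ gives the same in $t$.

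By the Arzelà–Ascoli theorem, $(\rho^\tau,a^\tau)\to(\rho,a)$ uniformly along a sequence $\tau\to0$, with $\rho>0$. The frozen states have the same limit. By the continuity noted in Step 1, the limit solves (3.4) and satisfies (1.3) for every $B\in C^1(0,\infty)$.

*Step 3: energy.* By (1.3) and (2.7), we have $\dot w_j=(\partial_t+u\cdot\nabla)w_j$, and $w_j\in W^{1,\beta}(Q)$ for all $\beta<\infty$. We may therefore test the continuity equation with $w_i\cdot w_j$, which gives

$$\frac{dM_{ij}}{dt}=\int\rho\,(\dot w_i\cdot w_j+w_i\cdot\dot w_j).$$

In particular $M$ and $c$ are $C^1$. As long as $\pi(c)=c$, we have $a\cdot c=\frac1n|c|^2+\int\rho|u|^2$ and

$$\frac d{dt}\,\frac{a\cdot c}2=c\cdot F-\frac12\,c\cdot\frac{dM}{dt}c=\int\big(p(\rho)\mathbb I-\mathbb S(\rho,u)\big):\nabla u .$$

Equation (1.3) with $B=p/(\gamma-1)$ gives $\frac d{dt}\int\frac{p(\rho)}{\gamma-1}=-\int p(\rho)\operatorname{div}u$. At $t=0$, the Cauchy–Schwarz inequality gives

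$$a\cdot c=\int\sqrt{\rho_{0,n}}\,v_0\cdot\sum_jc_jw_j\le\|v_0\|_2\,(a\cdot c)^{1/2},$$

so $\frac1n|c|^2\le a\cdot c\le\|v_0\|_2^2$ there.

These three facts give (3.3) up to the first time at which $c$ reaches the boundary of the ball. But (3.3) and (2.1) force $|c|\le\sqrt{2nE_{0,n}}$, so there is no such time. Hence $\pi(c)=c$ on $[0,T]$, and $da/dt=F$ is (3.2). ∎

## 4. The weak limit and the effective viscous flux

Let $\rho_n,u_n,c^n$ be given by Proposition 4. From now on, constants are independent of $n$ and $k$. Write

$$m_n=\rho_nu_n,\quad d_n=\operatorname{div}u_n,\quad p_n=p(\rho_n),\quad\mu_n=\mu(\eta*\rho_n),\quad\kappa_n=(2\mu+\lambda)(\eta*\rho_n),$$

$$\Sigma_n=m_n\otimes u_n+p_n\mathbb I-\mathbb S(\rho_n,u_n).$$

By (3.3), (2.1) and Hölder's inequality,

$$\sup_t\big(\|\rho_n\|_\gamma+\|m_n\|_{q'}+n^{-1/2}|c^n|\big)+\|u_n\|_{L^2(0,T;H^1_0)}\le C.\tag{4.1}$$

So $\eta*\rho_n$ and the viscosities are uniformly bounded. Also, $m_n\otimes u_n$ is bounded in $L^2(0,T;L^{r'})$ and $\Sigma_n$ is bounded in $L^2(0,T;L^1)$. Since $\theta_k(\xi)^\beta\le\theta_k(\xi)\le\xi/k$,

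$$\sup_t\|\theta_k(\rho_n)\|_\beta\le Ck^{-1/\beta}\qquad(1\le\beta<\infty).\tag{4.2}$$

### 4.1. The tested momentum equation

A *cutoff* is a function $\zeta=\psi(t)\varphi(x)$ with $\psi\in C_c^\infty(0,T)$ and $\varphi\in\Phi$. By the choice of $\Phi$, a distribution of order at most one on $Q$ that vanishes on all cutoffs is zero. Put

$$\Lambda_n(\phi)=\int_Qm_n\cdot\partial_t\phi+\Sigma_n:\nabla\phi .$$

For $n\ge j$, (3.2) and (4.1) give $\Lambda_n(\psi\,w_j[\rho_n])=-\frac1n\int_0^T\psi'c^n_j=O(n^{-1/2})$.

For $b\in\mathcal B$ write $b_n=b(\rho_n)$, $h_n=\widehat b(\rho_n)d_n$ and $z_n=Kb_n$. We have just shown that, for every cutoff $\zeta$,

$$\Lambda_n(\zeta e_i)\to0,\qquad\Lambda_n(\zeta z_n)\to0.\tag{4.3}$$

The product rule, (2.7) and $\operatorname{div}z_n=b_n$ give

$$\Lambda_n(\zeta z_n)=\int_Q\zeta\,(p_n-\kappa_nd_n)\,b_n+I_1^n+I_2^n+I_3^n+I_4^n,\tag{4.4}$$

where

$$\begin{aligned}I_1^n&=\int_Qz_n\cdot(m_n\partial_t\zeta+\Sigma_n\nabla\zeta),&\qquad I_2^n&=\int_Q2\zeta\mu_n\,(d_n\operatorname{div}z_n-\mathbb Du_n:\nabla z_n),\\ I_3^n&=\int_Q\zeta\,m_n\cdot Kh_n,&I_4^n&=\int_Q\zeta\,m_n\cdot\mathcal C(u_n,b_n).\end{aligned}$$

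**Lemma 5.** *The sequence $p_n$ is equi-integrable on every compact $Q'\subset Q$.*

*Proof.* Take a cutoff $\zeta\ge0$ equal to $1$ on $Q'$. By (2.2), (2.3), (4.1) and $0\le\widehat b\le b$, each $I_i^n$ and $\int_Q\zeta\kappa_nd_nb_n$ are at most $C_\zeta\sup_t\|b_n\|_r$ in absolute value. The constant does not depend on $b$. Choose $b=g_k^2=k\theta_k$ and divide (4.4) by $k$. By (4.2) and (4.3),

$$\limsup_n\int_Q\zeta\,p_n\,\theta_k(\rho_n)\le C_\zeta\,k^{-1/r}.$$

Since $\theta_k\ge\frac12$ on $[k,\infty)$, every measurable $E\subset Q'$ satisfies

$$\int_Ep_n\le p(k)|E|+2\int_Q\zeta\, p_n\,\theta_k(\rho_n).$$

The lemma follows, because $k$ is arbitrary and each single $p_n$ is bounded. ∎

### 4.2. Extracting a limit

Let $\varphi\in\Phi$ and $b\in\mathcal B$. By (1.3) and (4.1), the functions $\int\rho_n\varphi$ and $\int b_n\varphi$ have time derivatives bounded in $L^2(0,T)$. By (3.2), so does $\int m_n\cdot\varphi e_i$, after adding a term $c_j^n/n$ that tends to zero uniformly. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence such that, for every $t\in[0,T]$ and every $b\in\mathcal B$,

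$$\rho_n(t)\rightharpoonup\rho(t)\text{ in }L^\gamma,\qquad m_n(t)\rightharpoonup m(t)\text{ in }L^{q'},\qquad b_n(t)\overset*\rightharpoonup\bar b(t)\text{ in }L^\infty .$$

The limits are continuous in $t$ for these topologies. Their initial values are $\rho_0$, $m_0$ and $b(\rho_0)$.

By (4.1), Lemma 5 and the Dunford–Pettis theorem, we may also assume, for every $b\in\mathcal B$, that

- $u_n\rightharpoonup u$ in $L^2(0,T;H_0^1)$;
- $h_n\rightharpoonup\bar h$ and $d_nb_n\rightharpoonup\overline{db}$ in $L^2(Q)$;
- $p_n\rightharpoonup\bar p$ and $p_nb_n\rightharpoonup\overline{pb}$ in $L^1_{\rm loc}(Q)$.

Put $d=\operatorname{div}u$. Weak convergence of $\rho_n(t)$ implies that $\eta*\rho_n\to\eta*\rho$ boundedly. So the viscosities converge boundedly. In particular $\kappa_n\to\kappa:=(2\mu+\lambda)(\eta*\rho)$, and $\mu_0\le\kappa\le C$.

Lemma 2 identifies the limits of $\rho_nu_n$, $b_nu_n$ and $m_n\otimes u_n$. Thus $m=\rho u$, the continuity equation holds, and

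$$\partial_t\bar b+\operatorname{div}(\bar bu)=\bar h\quad\text{in }\mathcal D'((0,T)\times\mathbb R^N).\tag{4.5}$$

Moreover $\Sigma_n\rightharpoonup\Sigma:=m\otimes u+\bar p\,\mathbb I-\mathbb S(\rho,u)$ in $L^1_{\rm loc}(Q)$. The first part of (4.3) now gives

$$\Lambda(\phi):=\int_Qm\cdot\partial_t\phi+\Sigma:\nabla\phi=0\qquad\text{for all }\phi\in C_c^\infty(Q;\mathbb R^N).\tag{4.6}$$

### 4.3. The flux identity

**Lemma 6.** *For every $b\in\mathcal B$,*

$$\overline{pb}-\bar p\,\bar b=\kappa\,(\overline{db}-d\,\bar b)\quad\text{a.e. in }Q.$$

*Proof.* Let $z=K\bar b$, let $\zeta$ be a cutoff, and put $\phi=\zeta z$. By (4.5) and Section 2,

$$\partial_t\phi\in L^2(0,T;L^q),\qquad\nabla\phi\in L^2(0,T;L^r),\qquad\operatorname{div}\phi\in L^\infty(Q).$$

Under space-time mollification of $\phi$, the first two converge in norm and the third converges boundedly. Hence (4.6) extends to give $\Lambda(\zeta z)=0$.

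By (4.5) and (2.7), the expansion (4.4) also holds for the limit fields:

$$0=\Lambda(\zeta z)=\int_Q\zeta\,(\bar p-\kappa d)\,\bar b+I_1+I_2+I_3+I_4 .$$

Here $I_i$ is $I_i^n$ with $z,m,\Sigma,\mu(\eta*\rho),u,\bar h,\bar b$ in place of the corresponding sequences. We show that $I_i^n\to I_i$ for each $i$. Note that $z_n\to z$ boundedly on $Q$, by (2.5).

*The term $I_1$.* The factor $m_n\partial_t\zeta+\Sigma_n\nabla\zeta$ converges weakly in $L^1(Q)$, so it is equi-integrable. Egorov's theorem, applied to $z_n$, gives $I_1^n\to I_1$.

*The term $I_2$.* Since $\nabla z_n$ is symmetric,

$$d_n\operatorname{div}z_n-\mathbb Du_n:\nabla z_n=\operatorname{div}\big(d_nz_n-(z_n\cdot\nabla)u_n\big),$$

and the same identity holds for $u$ and $z$. The right side converges in distributions to its counterpart, because $z_n\to z$ strongly and $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2(Q)$. The left side is bounded in $L^{3/2}(Q)$ by (2.2), so it converges weakly in that space. As $\mu_n$ converges strongly in $L^3(Q)$, we get $I_2^n\to I_2$.

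*The term $I_3$.* By (2.2), $\zeta Kh_n\rightharpoonup\zeta K\bar h$ in $L^2(0,T;H_0^1)$. Apply Lemma 2 with $Y_n=m_n$.

*The term $I_4$.* Define $Y_n(t)\in L^{s'}$ by

$$\int Y_n(t)\cdot v=\int\zeta(t)\,m_n(t)\cdot\mathcal C(v,b_n(t))\qquad(v\in L^s),$$

and define $Y(t)$ in the same way from $m$ and $\bar b$. By (2.3), $\|Y_n(t)\|_{s'}$ is bounded uniformly in $n$ and $t$. For $v\in C_c^\infty(\Omega)$, (2.5) gives $\mathcal C(v,b_n(t))\to\mathcal C(v,\bar b(t))$ in $L^q$. Hence $Y_n(t)\rightharpoonup Y(t)$. By Lemma 2,

$$I_4^n=\int_QY_n\cdot u_n\to\int_QY\cdot u=I_4.$$

Now let $n\to\infty$ in (4.4) and use (4.3). We obtain $\int_Q\zeta(\overline{pb}-\kappa\,\overline{db})=\int_Q\zeta(\bar p-\kappa d)\bar b$ for every cutoff $\zeta$. ∎

## 5. Strong convergence of the density

**Lemma 7.** *For every $t\in[0,T]$, $\rho_n(t)\to\rho(t)$ in $L^1(\Omega)$.*

*Proof.* Fix $k$, and write $G_n=g_k(\rho_n)$, $G=\overline{g_k}$ and $\Theta_n=\theta_k(\rho_n)$.

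*Step 1: two consequences of the flux identity.* Let $Q'\subset Q$ be compact and let $b\in\mathcal B$. Expanding the products and using Lemma 6 gives

$$\lim_n\lim_{n'}\int_{Q'}(p_n-p_{n'})(b_n-b_{n'})=2\int_{Q'}\kappa\,(\overline{db}-d\,\bar b)=\lim_n\lim_{n'}\int_{Q'}\kappa\,(d_n-d_{n'})(b_n-b_{n'}).$$

The left side is nonnegative, since $p$ and $b$ are increasing. Taking $b=g_k$ and varying $Q'$, we get

$$\overline{dg_k}\ge d\,G\quad\text{a.e. in }Q.\tag{5.1}$$

Next take $b=g_k^2$, which is $1$-Lipschitz and bounded by $k$. Since $|\xi_1^\gamma-\xi_2^\gamma|\ge|\xi_1-\xi_2|^\gamma$ for $\xi_1,\xi_2\ge0$, the integrand on the left is at least $A|G_n^2-G_{n'}^2|^{\gamma+1}$. Put

$$\omega=\limsup_n\,\limsup_{n'}\|G_n^2-G_{n'}^2\|_{L^{\gamma+1}(Q)}<\infty .$$

By (4.1), the right side is at most $C\omega$. Hence

$$A\omega^{\gamma+1}\le C\omega+Ak^{\gamma+1}|Q\setminus Q'|.$$

Letting $Q'$ exhaust $Q$ gives $\omega\le C$. Now $|G_n(G_n-G_{n'})|\le|G_n^2-G_{n'}^2|$, so weak lower semicontinuity in $n'$ yields

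$$\limsup_n\|G_n(G_n-G)\|_{L^{\gamma+1}(Q)}\le C,\tag{5.2}$$

with $C$ independent of $k$.

*Step 2: the variance identity.* Fix $t$. Integrating (1.3) for $\rho_n$ with $B=g_k^2$, and using (3.1), gives

$$\int G_n(t)^2=\int g_k(\rho_{0,n})^2+\int_0^t\!\!\int\Theta_nG_n^2\,d_n .$$

Apply Lemma 3 to (4.5) with $b=g_k$. Here $2h_n=(1+\Theta_n)G_nd_n$ by (3.1), so

$$\int G(t)^2=\int g_k(\rho_0)^2+\lim_n\int_0^t\!\!\int\big((1+\Theta_n)G_nG-G^2\big)\,d_n .$$

Subtract, and use $G_n(t)\rightharpoonup G(t)$. As $n\to\infty$,

$$\|G_n(t)-G(t)\|_2^2=\int_0^t\!\!\int\Theta_n\,G_n(G_n-G)\,d_n-\int_0^t\!\!\int G\,(G_n-G)\,d_n+o(1).\tag{5.3}$$

The second integral tends to $\int_0^t\int G\,(\overline{dg_k}-d\,G)$, which is nonnegative by (5.1). For the first, put $\sigma=\frac12-\frac1{\gamma+1}>0$ and apply Hölder's inequality with exponents $1/\sigma$, $\gamma+1$ and $2$. By (4.2), (5.2) and (4.1),

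$$\limsup_n\|G_n(t)-G(t)\|_2^2\le Ck^{-\sigma}.$$

*Step 3: removing the truncation.* We have $(\sqrt\xi-g_k(\xi))^2\le\xi-g_k(\xi)^2=\xi\,\theta_k(\xi)$. By (4.1) and (4.2),

$$\big\|\sqrt{\rho_n(t)}-G_n(t)\big\|_2^2\le\|\rho_n(t)\|_\gamma\,\|\Theta_n(t)\|_{\gamma'}\le Ck^{-1/\gamma'} .$$

Since $k$ is arbitrary, the last two estimates show that $\sqrt{\rho_n(t)}$ is a Cauchy sequence in $L^2(\Omega)$. So $\rho_n(t)$ converges in $L^1(\Omega)$, and its limit is $\rho(t)$. ∎

## 6. Proof of Theorem 1

Section 4.2 gives the stated regularity, the initial values and the continuity equation. By Lemma 7 and dominated convergence, $\rho_n\to\rho$ in $L^1(Q)$.

**(a)** Lemma 5 and Vitali's theorem give $\bar p=p(\rho)$. So (4.6) is the momentum equation.

**(b)** Since $(B/\xi)'=-\widehat B/\xi^2$ and $\widehat B$ is bounded, $|B(\xi)|\le C(1+\xi)$. Thus $B(\rho_n(t))$ is uniformly bounded in $L^\gamma$. It converges to $B(\rho(t))$ in measure, and hence weakly. Lemma 2 gives $B(\rho_n)u_n\to B(\rho)u$ in distributions. Also $\widehat B(\rho_n)\to\widehat B(\rho)$ in $L^2(Q)$. So (1.3) passes to the limit.

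**(c)** We take the lower limit in (3.3). For almost every $t$ we have $u(t)\in L^q=L^{2\gamma'}$ and $m(t)=\rho(t)u(t)$. At such a time,

$$\int\rho_n|u_n|^2\ge\int\big(2m_n\cdot u-\rho_n|u|^2\big)\to\int\rho|u|^2 .$$

The functional $\int p(\rho)$ is weakly lower semicontinuous on $L^\gamma$. Finally, the inequality $\mathbb S(\rho_n,u_n-u):\nabla(u_n-u)\ge0$ gives

$$\int_0^t\!\!\int\mathbb S(\rho_n,u_n):\nabla u_n\ge\int_0^t\!\!\int\mathbb S(\rho_n,u):(2\nabla u_n-\nabla u)\to\int_0^t\!\!\int\mathbb S(\rho,u):\nabla u ,$$

because $\mathbb S(\rho_n,u)\to\mathbb S(\rho,u)$ strongly in $L^2(Q)$. Since $E_{0,n}\to E_0$, this proves (c) and completes the proof. ∎

## Appendix. The form of the dissipation

This appendix is not used above. It shows that the correction to the dissipation in Section 1.1 is necessary.

Let $\Omega,\eta,\mu,\lambda$ be as in [8], and suppose that $\mu_*=\mu(\eta*1_\Omega)$ satisfies $\partial_1\mu_*\not\equiv0$ in $\Omega$. For example, take a ball, a narrow standard mollifier and a strictly increasing $\mu$. Take the data $\rho_0=1$ and $m_0=v\in C_c^\infty(\Omega;\mathbb R^N)$. Suppose that a solution as in Theorem 1 satisfies (c) with $\int\mathbb S:\nabla u$ replaced by

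$$D_t(u)=\int\mu|\nabla u|^2+(\lambda+\mu)(\operatorname{div}u)^2\ \ge\ \mu_0\|\nabla u\|_2^2,$$

where the coefficients are evaluated at $\eta*\rho(t)$. We derive a contradiction for a suitable $v$.

Test the momentum equation with $v$ and the continuity equation with $|v|^2/2$. Combining these with the assumed inequality gives, for almost every $t$,

$$\frac12\int\rho|u-v|^2+\int\frac{p(\rho)-p(1)}{\gamma-1}+\int_0^tD_{t'}(u)\,dt'\le\int_0^t\!\!\int\mathbb S(\rho,u):\nabla v+\int_0^tJ,\tag{A.1}$$

where

$$J=-\int\big(\rho\,(u-v)\cdot(u\cdot\nabla)v+p(\rho)\operatorname{div}v\big).$$

The function $J$ is bounded. The second term of (A.1) is nonnegative, by conservation of mass and Jensen's inequality. Young's inequality then shows that all three terms on the left are $O(t)$.

Let $t\to0$ outside a null set. Then $\sqrt\rho\,(u-v)\to0$ in $L^2$. Also $\rho\to1$ strongly in $L^\gamma$, because it converges weakly and its norm converges. So $J\to0$, and the viscosities tend uniformly to their initial values. The averages $\frac1t\int_0^tu$ are bounded in $H_0^1$. They tend to $v$ in $L^1$, since $u-v=\rho(u-v)+(1-\rho)(u-v)$.

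Divide (A.1) by $t$. Convexity and weak lower semicontinuity give $D_0(v)\le\int\mathbb S(1,v):\nabla v$, that is,

$$\int\mu_*\big((\operatorname{div}v)^2-\partial_iv_l\,\partial_lv_i\big)\le0 .$$

For $v=(v_1,v_2,0,\dots,0)$, the left side equals

$$2\int v_1\,(\partial_2\mu_*\,\partial_1v_2-\partial_1\mu_*\,\partial_2v_2).$$

Choose $v_2$ so that the bracket is not identically zero, and let $v_1$ equal the bracket. The integral is then positive, a contradiction.
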